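\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\sltr}{\mathrm{SL}(2,\R)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{A short proof of the two-step scenario\\
in a model for the nonautonomous Hopf bifurcation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostopoulou, J\"ager and Keller \cite{AJK} established Arnold's two-step
scenario for a class of planar skew products. As the parameter grows, fibres of
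the global attractor change from points to segments and then to disks, whose
boundaries form an invariant \emph{`generalised torus'}. We give a short proof
of their two theorems, under weaker assumptions on the nonlinearity. It rests
on a direct comparison with the underlying linear cocycle and on a telescoping
identity for the radii of two orbits.

The same two lemmas serve for both types of forcing. In the deterministic case
no ergodic theory is used. In the random case we only need Oseledets' theorem
and Poincar\'e recurrence.
\medskip

\noindent\emph{2020 Mathematics Subject Classification.} 39A28, 37H20, 37C60.

\noindent\emph{Keywords:} Nonautonomous Hopf bifurcation, pullback attractors,
linear cocycles.
\end{abstract}

\section{Introduction}

When a planar system is driven by an external process, the two Lyapunov
exponents of an equilibrium need not change sign at the same parameter. Arnold
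proposed that the Hopf bifurcation then takes place in two steps, with an
invariant \emph{`torus'} detaching from the equilibrium only at the second
\cite[Chapter 9.4]{Arnold}. Anagnostopoulou, J\"ager and Keller \cite{AJK}
proved this for a class of maps which goes back to Grebogi \emph{et al}
\cite{GOPY} and had been studied in \cite{GJK}. For a related continuous-time
model, N\'u\~nez and Obaya \cite{NO} later described the attractor in terms of
the Sacker--Sell spectrum.

The purpose of this note is to show that the two main theorems of \cite{AJK}
follow from two elementary lemmas on single orbits.
\medskip

\noindent
The maps in question are the skew products
$f_\beta(\theta,v)=(\gamma\theta,f_{\beta,\theta}(v))$ on $\Theta\times\R^2$
given by
\begin{equation}\label{e.model}
 f_{\beta,\theta}(v)\ =\ h(\beta\|v\|)\,A(\theta)\frac{v}{\|v\|}
 \quad (v\neq0),\qquad f_{\beta,\theta}(0)=0 .
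\end{equation}
Here $\beta>0$ is the parameter, $\|\cdot\|$ is the Euclidean norm,
$\gamma:\Theta\to\Theta$ is a bijection and $A:\Theta\to\sltr$ is bounded.
Throughout, we assume:
\begin{itemize}
\item[\bf (H)] $h:[0,\infty)\to[0,\infty)$ is continuous, strictly increasing
 and bounded, and $h(x)/x$ is strictly decreasing on $(0,\infty)$, with limit
 $1$ as $x\to0$.
\end{itemize}
Replacing $h$ by $c\,h(\cdot/c)$ conjugates the system by $v\mapsto cv$. As in
\cite{AJK}, we use this to normalise $\sup h\cdot\sup_\theta\|A(\theta)\|\le1$.
All fibre maps then take values in the closed unit disk $D$, and the
\emph{global attractor} is
\[
 \cA_\beta\ =\ \bigcap_{n\in\N}f_\beta^n(\Theta\times D).
\]
Fibres of a set $S\subseteq\Theta\times\R^2$ are denoted by $S(\theta)$. With
$v(\alpha)=(\cos2\pi\alpha,\sin2\pi\alpha)^t$, we have (see
Section~\ref{s.prelim})
\begin{equation}\label{e.star}
 \cA_\beta(\theta)\ =\ \{rv(\alpha)\mid \alpha\in[0,1),\
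 0\le r\le r_\beta(\theta,\alpha)\}
\end{equation}
for a function $r_\beta:\Theta\times\R\to[0,1]$ of period $\frac12$ in
$\alpha$. For every $\beta$, we define the set $\cT_\beta$ and the annuli
$R_\delta$ by
\[
 \cT_\beta(\theta)=\{r_\beta(\theta,\alpha)v(\alpha)\mid\alpha\in[0,1)\},
 \qquad R_\delta=\{v\in\R^2\mid\delta\le\|v\|\le1\}.
\]

\emph{Deterministic forcing} is described by the following condition.
\begin{itemize}
\item[\bf (D)] $\gamma$ is a homeomorphism of a compact metric space $\Theta$,
 and $A$ is continuous.
\end{itemize}
Write $A_n(\theta)=A(\gamma^{n-1}\theta)\cdots A(\theta)$ and
$\lmax=\sup_{\theta}\limsup_{n\to\infty}\frac1n\log\|A_n(\theta)\|$.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{AJK}}]\label{t.det}
Assume (H) and (D), and put $\beta_1=e^{-\lmax}$ and $\beta_2=e^{\lmax}$.
\begin{enumerate}[label=(\alph*)]
\item For $\beta<\beta_1$, we have $\cA_\beta=\Theta\times\{0\}$.
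\item For $\beta_1<\beta<\beta_2$, some fibre $\cA_\beta(\theta^*)$ is a line
 segment of positive length.
\item For $\beta>\beta_2$, the function $r_\beta$ is continuous and strictly
 positive, so that the fibres $\cA_\beta(\theta)$ are closed topological disks
 which vary continuously with $\theta$. The set $\cT_\beta$ is compact and
 invariant, it equals $\partial\cA_\beta$, and for every small enough
 $\delta>0$
 \begin{equation}\label{e.dettorus}
  \cT_\beta\ =\ \bigcap_{n\in\N}f_\beta^n(\Theta\times R_\delta).
 \end{equation}
\end{enumerate}
\end{theorem}

\begin{rem}
In \cite{AJK}, the function $h$ is $\mathcal C^2$, strictly increasing,
strictly concave and bounded, with $h(0)=0$ and $h'(0)=1$. These conditions
imply (H). The value $\beta=0$, for which all fibre maps vanish, trivially
belongs to case (a), here and in the next theorem.
\end{rem}

For \emph{random forcing}, we replace (D) by
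\begin{itemize}
\item[\bf (R)] $\gamma$ is a bi-measurable, measure-preserving and ergodic
 bijection of a probability space $(\Theta,\mathcal B,m)$, and $A$ is
 measurable and bounded.
\end{itemize}
The relevant exponent is now
$\lambda_m=\lim_{n\to\infty}\frac1n\int_\Theta\log\|A_n\|\,dm$.

\begin{theorem}[cf.\ {\cite[Theorem 1.3]{AJK}}]\label{t.ran}
Assume (H) and (R), and put $\beta_1^m=e^{-\lambda_m}$ and
$\beta_2^m=e^{\lambda_m}$. There are a $\gamma$-invariant set $\Theta_0$ of
full measure and, if $\lambda_m>0$, measurable functions
$\alpha_u,\alpha_s:\Theta_0\to[0,\frac12)$, all independent of $\beta$, with
the following properties for every $\theta\in\Theta_0$.
\begin{enumerate}[label=(\alph*)]
\item For $\beta<\beta_1^m$, we have $\cA_\beta(\theta)=\{0\}$, and
 $f^n_{\beta,\theta}(v)\to0$ for every $v\in\R^2$.
\item For $\beta_1^m<\beta<\beta_2^m$, we have $r_\beta(\theta,\alpha)>0$
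 exactly when $\alpha=\alpha_u(\theta)\bmod\frac12$. Thus $\cA_\beta(\theta)$
 is the segment of positive length which joins the two points of
 \[
  \Psi_\beta(\theta)\ =\
  \{\pm r_\beta(\theta,\alpha_u(\theta))\,v(\alpha_u(\theta))\}.
 \]
 These form a random two-point forward attractor:
 \begin{equation}\label{e.forward}
  \lim_{n\to\infty}
  d\big(f^n_{\beta,\theta}(v),\Psi_\beta(\gamma^n\theta)\big)=0
  \quad\text{for all } v\notin\R v(\alpha_s(\theta)).
 \end{equation}
\item For $\beta>\beta_2^m$, the function $r_\beta(\theta,\cdot)$ is continuous
 and strictly positive, and $\cT_\beta(\theta)=\partial\cA_\beta(\theta)$. For
 each $\delta>0$ there is a forward invariant random compact set
 $\cK_{\beta,\delta}\supseteq\Theta_0\times R_\delta$, the same for all
 $\theta$, such that
 \begin{equation}\label{e.rantorus}
  \cT_\beta(\theta)\ =\ \bigcap_{n\in\N}
  f^n_{\beta,\gamma^{-n}\theta}\big(\cK_{\beta,\delta}(\gamma^{-n}\theta)\big).
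 \end{equation}
 If $\lambda_m>0$, then $\Psi_\beta(\theta)$ is a two-point subset of
 $\cT_\beta(\theta)$, and \eqref{e.forward} holds in this range as well.
\end{enumerate}
\end{theorem}

Like their counterparts in \cite{AJK}, both theorems exclude the two critical
parameters, and we do not discuss these.
\medskip

The proof in \cite{AJK}, which is the only earlier one we know, passes to a
double skew product and studies its invariant measures. These are identified
with invariant graphs, and the signs of their Lyapunov exponents are found by
Keller's concavity theorem \cite{Keller}. Semiuniform ergodic theorems
\cite{SS,JK} then turn these signs into uniform estimates. The random case
further requires the construction of a random lower barrier for the torus and
a separate comparison argument for \eqref{e.forward}. A remark in
\cite[Section 5.1]{AJK} obtains the contraction above that barrier more
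directly, from concavity and ergodic averages.

We avoid these steps altogether. A vector lies in the attractor precisely when
it has a full backward orbit, and Lemma~\ref{l.linear} reads this off from the
linear cocycle. This yields the three shapes of the fibres.
Lemma~\ref{l.orbits} exploits the fact that $x$ is the product of the two
increasing functions $h(x)$ and $x/h(x)$, which leads to a telescoping sum for
the logarithmic distance of two radii. Summed forwards, it gives
\eqref{e.forward}. Summed backwards, it shows that all of
$\cA_\beta\setminus\cT_\beta$ emanates from the zero section, and this gives
the attractor property and the continuity of the torus at once.

The ingredients have precedents. The distance $|\log x-\log y|$ is a classical
Lyapunov function in population dynamics \cite{Gopalsamy}, and it is the part
metric used for sublinear random systems \cite{Chueshov}. Closest to
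Lemma~\ref{l.orbits} is the work of Alsed\`a and Misiurewicz, who observed that
contraction in concave fibres needs no ergodic theory. They show that positive
orbits of a sequence of monotone, uniformly concave interval maps are forward
asymptotic \cite[Theorem 5.2]{AM}. Our lemma is a variant which dispenses with
uniform concavity, allows summable errors and also applies in backward time.
The sets in the proof of Lemma~\ref{l.linear}(ii) are balls for a Lyapunov norm
as in Pesin theory. Lemma~\ref{l.compact} consists of two standard compactness
arguments, the second in the spirit of Pliss' lemma \cite{Pliss}.

Section~\ref{s.prelim} fixes the notation, and Section~\ref{s.radial} contains
the two lemmas. Theorems~\ref{t.det} and~\ref{t.ran} are deduced in
Sections~\ref{s.det} and~\ref{s.ran}.

\section{Notation and preliminaries}\label{s.prelim}

We write $f^n_{\beta,\theta}=f_{\beta,\gamma^{n-1}\theta}\circ\dots\circ
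f_{\beta,\theta}$, $A_0=\mathrm{Id}$ and
$A_{-n}(\theta)=A_n(\gamma^{-n}\theta)^{-1}$. Recall that $\|B^{-1}\|=\|B\|$
for $B\in\sltr$. Given $\beta$, let $\sigma(r)=h(\beta r)/r$ for $r>0$ and
$\sigma(0)=\beta$. By (H), the function $\sigma$ is positive, continuous and
strictly decreasing, and
\begin{equation}\label{e.sigma}
 f_{\beta,\theta}(v)=\sigma(\|v\|)A(\theta)v,\qquad\text{hence}\qquad
 f^n_{\beta,\theta}(v)=sA_n(\theta)v\ \text{ for some } s\in(0,\beta^n].
\end{equation}
By a \emph{ray} we mean a half-line starting at $0$. The map
$f_{\beta,\theta}$ is continuous and odd, and it sends the ray through $v$ into
the ray through $A(\theta)v$ in a strictly increasing way. In particular,
$f_\beta$ is injective. Since its image lies in $\Theta\times D$, we have
\[
 v\in\cA_\beta(\theta)\quad\Longleftrightarrow\quad
 (\theta,v)\text{ has $f_\beta$-preimages of all orders.}
\]
In this case we denote the $n$-th preimage by $(\gamma^{-n}\theta,v_{-n})$, and
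$v_{-n}\in D$. For any $v$ and $n\ge0$, we let $v_n=f^n_{\beta,\theta}(v)$.

The set $f^n_{\beta,\gamma^{-n}\theta}(D)$ meets the ray through $v(\alpha)$ in
an initial segment of length
\[
 \left\|f^n_{\beta,\gamma^{-n}\theta}
 \left(\frac{A_{-n}(\theta)v(\alpha)}{\|A_{-n}(\theta)v(\alpha)\|}\right)\right\|.
\]
Taking the infimum over $n$ defines $r_\beta(\theta,\alpha)$ and proves
\eqref{e.star}. It also shows that $r_\beta$ is jointly measurable under (R).
We call $r_\beta(\theta,\alpha)v(\alpha)$ the \emph{tip} of the ray. As
$f_{\beta,\theta}$ maps $\cA_\beta(\theta)$ onto $\cA_\beta(\gamma\theta)$ and
respects rays and their order, it maps tips to tips:
\begin{equation}\label{e.inv}
 f_{\beta,\theta}(\cT_\beta(\theta))\ =\ \cT_\beta(\gamma\theta).
\end{equation}

Under (R), a set $\cK$ is a \emph{random compact set} if its fibres are compact
and $\theta\mapsto d(x,\cK(\theta))$ is measurable for each $x\in\R^2$. It is
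\emph{forward invariant} if $f_\beta(\cK)\subseteq\cK$. Besides Poincar\'e's
recurrence theorem, the only result we quote is the multiplicative ergodic
theorem, in the following form.

\begin{theorem}[Oseledets, see {\cite[Theorem 3.4.11]{Arnold}}]\label{t.osel}
Under (R), there is a $\gamma$-invariant set $\Theta_1$ of full measure on
which $\frac1{|n|}\log\|A_n(\theta)\|\to\lambda_m$ as $n\to\pm\infty$. If
$\lambda_m>0$, then over $\Theta_1$ there is a measurable splitting
$\R^2=E^u(\theta)\oplus E^s(\theta)$ into lines, with
$A(\theta)E^{u,s}(\theta)=E^{u,s}(\gamma\theta)$ and
\[
 \lim_{n\to\pm\infty}\frac1n\log\|A_n(\theta)v\|\ =\
 \begin{cases}\phantom{-}\lambda_m&\text{if }v\in E^u(\theta)\setminus\{0\},\\
 -\lambda_m&\text{if }v\in E^s(\theta)\setminus\{0\}.\end{cases}
\]
\end{theorem}

\section{Radial structure}\label{s.radial}

In this section $\beta$ and $\theta$ are arbitrary, and $\Theta$ needs neither
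a topology nor a measure.

\subsection{Comparison with the linear cocycle}

\begin{lemma}\label{l.linear}
Let $b,C>0$, and let $z$ be a unit vector with $\|A_{-n}(\theta)z\|\le Cb^n$
for all $n\ge0$.
\begin{enumerate}[label=(\roman*)]
\item If $b<1/\beta$, then $\cA_\beta(\theta)\subseteq\R z$.
\item If $b<\beta$, then $(\eps/C)z\in\cA_\beta(\theta)$, where $\eps>0$
 depends only on $h$, $\beta$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v\in\cA_\beta(\theta)$. By \eqref{e.sigma},
$\|A_{-n}(\theta)v\|\le\beta^n\|v_{-n}\|\le\beta^n$. Hence
\[
 |\det(z,v)|\ =\ |\det(A_{-n}(\theta)z,A_{-n}(\theta)v)|\ \le\ C(b\beta)^n
 \ \longrightarrow\ 0 .
\]

(ii) Since $\sigma(0)=\beta>b$, we can choose $\eps>0$ with
$\sigma(\eps)\ge b$. For $\omega\in\Theta$, let
\[
 L(\omega)=\{v\in\R^2\mid\|A_{-n}(\omega)v\|\le\eps b^n\text{ for all }n\ge0\}.
\]
If $v\in L(\omega)$, then $w=b^{-1}A_{-1}(\omega)v$ lies in
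$L(\gamma^{-1}\omega)$. In particular $\|w\|\le\eps$, so that
$f_{\beta,\gamma^{-1}\omega}(w)=b^{-1}\sigma(\|w\|)v$ is a multiple of $v$ by a
factor of at least $1$. By the intermediate value theorem, $v$ has a preimage
$tw$ with $t\in[0,1]$, and again $tw\in L(\gamma^{-1}\omega)$. Repeating this,
we find preimages of all orders. Thus
$(\eps/C)z\in L(\theta)\subseteq\cA_\beta(\theta)$.
\end{proof}

For $b>0$, let $C_b(\theta)=\sup_{n\ge0}b^{-n}\|A_{-n}(\theta)\|$. If this is
finite, then the lemma applies to every unit vector, and we obtain
\begin{align}
 \cA_\beta(\theta)&=\{0\} &&\text{if } b<1/\beta, \label{e.point}\\
 r_\beta(\theta,\cdot)&\ge\eps/C_b(\theta) &&\text{if } b<\beta. \label{e.disk}
\end{align}

\subsection{Comparison of two orbits}

For $v\ne0$, write $\hat v=v/\|v\|$.

\begin{lemma}\label{l.orbits}
\begin{enumerate}[label=(\roman*)]
\item If $v,w\neq0$ and $\sum_{n\ge0}\|\hat v_n-\hat w_n\|<\infty$, then
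 $\|v_n-w_n\|\to0$ as $n\to\infty$.
\item If $v\in\cA_\beta(\theta)\setminus\cT_\beta(\theta)$, then $v_{-n}\to0$
 as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v,w\ne0$. For all integers $n$ for which $v_n$ and $w_n$ are defined, put
\[
 x_n=\|v_n\|,\quad y_n=\|w_n\|,\quad d_n=|\log x_n-\log y_n|,\quad
 c_n=|\log\sigma(x_n)-\log\sigma(y_n)|.
\]
Since $\log x$ is the sum of the two increasing functions $\log h(\beta x)$ and
$-\log\sigma(x)$, we have
\[
 d_n\ =\ |\log h(\beta x_n)-\log h(\beta y_n)|+c_n .
\]
Further, $x_{n+1}=h(\beta x_n)\|A(\gamma^n\theta)\hat v_n\|$, and likewise for
$y_{n+1}$. With $M=\sup_\omega\|A(\omega)\|$, each function
$z\mapsto\|A(\omega)z\|$ on the unit circle is $M$-Lipschitz and at least
$1/M$, so its logarithm is $M^2$-Lipschitz. Together, this gives
\begin{equation}\label{e.telescope}
 |d_{n+1}-d_n+c_n|\ \le\ M^2\|\hat v_n-\hat w_n\| .
\end{equation}
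Note also that $x_n,y_n\le1$ for $n\neq0$, and that $\log\sigma$ restricted to
$[0,1]$ has a uniformly continuous inverse. Therefore $c_n\to0$ implies
$x_n-y_n\to0$, in either direction of time.

(i) Summing \eqref{e.telescope} yields
$\sum_{n\ge0}c_n\le d_0+M^2\sum_{n\ge0}\|\hat v_n-\hat w_n\|<\infty$. Hence
$x_n-y_n\to0$, and the claim follows since also $\hat v_n-\hat w_n\to0$.

(ii) We may assume $v\neq0$. Let $w$ be the tip of the ray through $v$. Then
$\hat v_{-n}=\hat w_{-n}$ and $x_{-n}<y_{-n}\le1$ for all $n\geq0$, and
\eqref{e.telescope} gives
\[
 d_{-n}\ =\ d_0+\sum_{j=1}^nc_{-j},\qquad d_0>0 .
\]
If the series diverges, then $x_{-n}\le e^{-d_{-n}}\to0$. If it converges, then
$c_{-n}\to0$, and so
$(e^{d_0}-1)x_{-n}\le(e^{d_{-n}}-1)x_{-n}=y_{-n}-x_{-n}\to0$.
\end{proof}

\begin{cor}\label{c.torus}
Let $\delta>0$, and suppose that $r_\beta(\gamma^{-n}\theta,\cdot)\ge\delta$
for all $n$ in an infinite set $N\subseteq\N$. Then
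\[
 \cT_\beta(\theta)\ =\ \bigcap_{n\in N}f^n_{\beta,\gamma^{-n}\theta}(R_\delta).
\]
\end{cor}

\begin{proof}
For $n\in N$ we have $\cT_\beta(\gamma^{-n}\theta)\subseteq R_\delta$, so
\eqref{e.inv} gives the inclusion `$\subseteq$'. A point $v$ of the
intersection has preimages of all orders, and $\|v_{-n}\|\ge\delta$ for
$n\in N$. By Lemma~\ref{l.orbits}(ii), it lies in $\cT_\beta(\theta)$.
\end{proof}

\section{Deterministic forcing: Proof of Theorem~\ref{t.det}}\label{s.det}

Assume (D). The input for Lemma~\ref{l.linear} is supplied by compactness.

\begin{lemma}\label{l.compact}
\begin{enumerate}[label=(\roman*)]
\item If $b>e^{\lmax}$, then $\sup_\theta C_b(\theta)<\infty$.
\item If $b>e^{-\lmax}$, then there are $\theta^*\in\Theta$ and a unit vector
 $z$ such that $\|A_{-j}(\theta^*)z\|\le b^j$ for all $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The open sets $\{\theta\mid\|A_k(\theta)\|<b^k\}$, $k\ge1$, cover $\Theta$,
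so finitely many of them do, say those with $k\le K$. Choose $C$ such that
$\|A_n\|\le Cb^n$ on $\Theta$ for $0\le n\le K$. For $n>K$ and any $\theta$,
there is $k\in\{1,\dots,K\}$ with
$\|A_n(\theta)\|\le b^k\|A_{n-k}(\gamma^k\theta)\|$. By induction, the bound
therefore holds for all $n\ge0$. Finally,
$\|A_{-n}(\theta)\|=\|A_n(\gamma^{-n}\theta)\|$.

(ii) As $1/b<e^{\lmax}$, there is $\theta$ for which
$s_n=b^n\|A_n(\theta)\|$ is unbounded. Hence $s_n=\max_{0\le j\le n}s_j$ for
infinitely many $n$. For such $n$, write $\|A_n(\theta)\|z_n=A_n(\theta)z_n'$
with unit vectors $z_n$ and $z_n'$. For $0\le j\le n$, we get
\[
 \|A_{-j}(\gamma^n\theta)z_n\|
 \ =\ \frac{\|A_{n-j}(\theta)z_n'\|}{\|A_n(\theta)\|}
 \ \le\ b^j\,\frac{s_{n-j}}{s_n}\ \le\ b^j .
\]
Take for $(\theta^*,z)$ any accumulation point of the pairs
$(\gamma^n\theta,z_n)$.
\end{proof}

\noindent{\bf The case $\beta<\beta_1$.} Choose $b\in(e^{\lmax},1/\beta)$ and
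combine Lemma~\ref{l.compact}(i) with \eqref{e.point}.
\medskip

\noindent{\bf The case $\beta_1<\beta<\beta_2$.} Choose $b$ with
$e^{-\lmax}<b<\min\{\beta,1/\beta\}$, and let $\theta^*$ and $z$ be as in
Lemma~\ref{l.compact}(ii). Both parts of Lemma~\ref{l.linear} apply, so
$\{0\}\neq\cA_\beta(\theta^*)\subseteq\R z$. By \eqref{e.star}, this fibre is a
segment of positive length.
\medskip

\noindent{\bf The case $\beta>\beta_2$.} Choose $b\in(e^{\lmax},\beta)$. By
Lemma~\ref{l.compact}(i) and \eqref{e.disk}, we have $\inf r_\beta>0$. For
$0<\delta\le\inf r_\beta$, Corollary~\ref{c.torus} applies to every $\theta$
with $N=\N$, which is \eqref{e.dettorus}. In particular $\cT_\beta$ is compact,
and it is invariant by \eqref{e.inv}.

The graph of $r_\beta$ is the preimage of $\cT_\beta$ under
$(\theta,\alpha,r)\mapsto(\theta,rv(\alpha))$, $r\in[0,1]$, and is therefore
closed. A bounded real function with closed graph is continuous. Consequently,
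\[
 (\theta,rv(\alpha))\ \mapsto\ (\theta,r\,r_\beta(\theta,\alpha)v(\alpha))
 \qquad(r\ge0)
\]
is a fibre-preserving homeomorphism of $\Theta\times\R^2$. It takes
$\Theta\times D$ to $\cA_\beta$ and $\Theta\times\partial D$ to $\cT_\beta$,
which gives the remaining assertions. \qed

\section{Random forcing: Proof of Theorem~\ref{t.ran}}\label{s.ran}

Assume (R), and let $\Theta_1$ be the set from Theorem~\ref{t.osel}. For
$b>e^{\lambda_m}$, the measurable function $C_b$ is finite on $\Theta_1$.
Poincar\'e recurrence for $\gamma^{-1}$, applied to the sets $\{C_b\le k\}$
with $k\in\N$, shows that the invariant set
\[
 \Theta_0\ =\ \Big\{\theta\in\Theta_1\ \Big|\
 \liminf_{n\to\infty}C_b(\gamma^{-n}\theta)<\infty
 \text{ for all rational } b>e^{\lambda_m}\Big\}
\]
has full measure. If $\lambda_m>0$, define
$\alpha_i(\theta)\in[0,\frac12)$ by $E^i(\theta)=\R v(\alpha_i(\theta))$ for
$i=u,s$. These objects depend only on the linear cocycle, and not on $\beta$.
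From now on, let $\theta\in\Theta_0$.
\medskip

\noindent{\bf The case $\beta<\beta_1^m$.} Apply \eqref{e.point} with any
$b\in(e^{\lambda_m},1/\beta)$. Moreover, \eqref{e.sigma} gives
$\|v_n\|\le\beta^n\|A_n(\theta)\|\,\|v\|\to0$ for every $v$.
\medskip

\noindent{\bf The case $\beta_1^m<\beta<\beta_2^m$.} In order to cover the last
assertion of (c) as well, we first assume only $\lambda_m>0$ and
$\beta>\beta_1^m$. By Theorem~\ref{t.osel}, the vector $z=v(\alpha_u(\theta))$
satisfies the hypothesis of Lemma~\ref{l.linear} for every $b>e^{-\lambda_m}$,
with a suitable $C$. Part (ii) of the lemma gives
$r_\beta(\theta,\alpha_u(\theta))>0$. If $\beta<\beta_2^m$, then part (i) gives
$\cA_\beta(\theta)\subseteq E^u(\theta)$, so the fibre is as stated in (b).

The set $\Psi_\beta(\theta)$ consists of the two non-zero tips in
$E^u(\theta)$. It is measurable in $\theta$, it lies in $\cT_\beta(\theta)$,
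and $f_{\beta,\theta}$ maps it onto $\Psi_\beta(\gamma\theta)$. Let
$v\notin E^s(\theta)$, and write $v=v^u+v^s$ according to the splitting. Then
$v^u\neq0$, and we let $w\in\Psi_\beta(\theta)$ be the tip of the ray through
$v^u$. The vectors $v_n$ and $w_n$ have the directions of $A_n(\theta)v$ and
$A_n(\theta)v^u$. Since $\|\hat p-\hat q\|\le2\|p-q\|/\|q\|$ for $p,q\ne0$,
\[
 \|\hat v_n-\hat w_n\|\ \le\
 2\,\frac{\|A_n(\theta)v^s\|}{\|A_n(\theta)v^u\|}\ \le\ e^{-2\lambda_mn+o(n)} .
\]
This is summable, so Lemma~\ref{l.orbits}(i) yields $\|v_n-w_n\|\to0$. As
$w_n\in\Psi_\beta(\gamma^n\theta)$, we have proved \eqref{e.forward}.
\medskip

\noindent{\bf The case $\beta>\beta_2^m$.} Choose a rational
$b\in(e^{\lambda_m},\beta)$. By \eqref{e.disk} and the definition of
$\Theta_0$, there are $\eta>0$ and an infinite set $N\subseteq\N$, depending on
$\theta$, such that $r_\beta(\gamma^{-n}\theta,\cdot)\ge\eta$ for all $n\in N$.
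By Corollary~\ref{c.torus}, the set $\cT_\beta(\theta)$ is compact and does not
contain $0$. Hence $r_\beta(\theta,\cdot)$ is strictly positive and has a closed
graph. As in Section~\ref{s.det}, it follows that it is continuous and that
$\cT_\beta(\theta)=\partial\cA_\beta(\theta)$.

It remains to find $\cK_{\beta,\delta}$, and we may assume $\delta\le1$. Let
\[
 \cK_{\beta,\delta}(\theta)\ =\ \{rv(\alpha)\mid\alpha\in[0,1),\
 \delta r_\beta(\theta,\alpha)\le r\le1\}
\]
on $\Theta_0$, and $\cK_{\beta,\delta}(\theta)=D$ elsewhere. For
$\theta\in\Theta_0$, this fibre is compact and contains both $R_\delta$ and
$\cT_\beta(\theta)$. Its distance from a point $x$ is the infimum of
$\|x-(t+(1-t)\delta r_\beta(\theta,\alpha))v(\alpha)\|$ over rational
$t,\alpha\in[0,1]$, and is therefore measurable in $\theta$. If
$w\in\cT_\beta(\theta)$ and $t\ge\delta$, then
\[
 1\ \ge\ \|f_{\beta,\theta}(tw)\|\ \ge\ \|f_{\beta,\theta}(\delta w)\|
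 \ \ge\ \delta\,\|f_{\beta,\theta}(w)\| ,
\]
where the last step holds because $\sigma$ is decreasing. Together with
\eqref{e.inv}, this shows that $\cK_{\beta,\delta}$ is forward invariant.
Finally, $\cK_{\beta,\delta}(\gamma^{-n}\theta)\subseteq R_{\delta\eta}$ for
$n\in N$. Using \eqref{e.inv} and Corollary~\ref{c.torus} with $\delta\eta$ in
place of $\delta$, we conclude that
\[
 \cT_\beta(\theta)\ \subseteq\ \bigcap_{n\in\N}
 f^n_{\beta,\gamma^{-n}\theta}\big(\cK_{\beta,\delta}(\gamma^{-n}\theta)\big)
 \ \subseteq\ \bigcap_{n\in N}f^n_{\beta,\gamma^{-n}\theta}(R_{\delta\eta})
 \ =\ \cT_\beta(\theta).
\]
This is \eqref{e.rantorus}. \qed

\begin{thebibliography}{99}

\bibitem{AM} L.~Alsed\`a and M.~Misiurewicz.
Skew product attractors and concavity.
\emph{Proc. Amer. Math. Soc.} 143 (2015). arXiv:1212.4437.

\bibitem{AJK} V.~Anagnostopoulou, T.~J\"ager and G.~Keller.
A model for the nonautonomous Hopf bifurcation.
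\emph{Nonlinearity} 28 (2015), 2587. Numbering refers to arXiv:1305.1579.

\bibitem{Arnold} L.~Arnold. \emph{Random Dynamical Systems}. Springer, 1998.

\bibitem{Chueshov} I.~Chueshov.
\emph{Monotone Random Systems: Theory and Applications}.
Lecture Notes in Mathematics 1779, Springer, 2002.

\bibitem{GJK} P.~Glendinning, T.~J\"ager and G.~Keller.
How chaotic are strange non-chaotic attractors?
\emph{Nonlinearity} 19 (2006). arXiv:math/0604309.

\bibitem{Gopalsamy} K.~Gopalsamy.
Global asymptotic stability in a periodic Lotka--Volterra system.
\emph{J. Austral. Math. Soc. Ser. B} 27 (1985), 66--72.

\bibitem{GOPY} C.~Grebogi, E.~Ott, S.~Pelikan and J.~A.~Yorke.
Strange attractors that are not chaotic.
\emph{Physica D} 13 (1984), 261--268.

\bibitem{JK} T.~J\"ager and G.~Keller.
Random minimality and continuity of invariant graphs in random dynamical
systems. \emph{Trans. Amer. Math. Soc.} 368 (2016).

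\bibitem{Keller} G.~Keller. A note on strange nonchaotic attractors.
\emph{Fund. Math.} 151 (1996), 139--148.

\bibitem{NO} C.~N\'u\~nez and R.~Obaya.
Li-Yorke chaos in nonautonomous Hopf bifurcation patterns -- I.
arXiv:1905.04904, 2019.

\bibitem{Pliss} V.~A.~Pliss. On a conjecture of Smale.
\emph{Differ. Uravn.} 8 (1972), 268--282.

\bibitem{SS} R.~Sturman and J.~Stark.
Semi-uniform ergodic theorems and applications to forced systems.
\emph{Nonlinearity} 13 (2000), 113--143.

\end{thebibliography}

\end{document}
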